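# Efficient approximation schemes for contiguous and min-sum scheduling of moldable jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an efficient polynomial-time approximation scheme (EPTAS) for the makespan of monotone moldable jobs on contiguous machines. The existence of a PTAS was open, and the best known ratio was $5/4+\varepsilon$. The same framework gives an EPTAS for total weighted completion time with release dates, without any monotonicity assumption. This covers rigid parallel jobs, for which the best ratio known to us was $8.53$ even without release dates. Both results hold with and without contiguity, and the number of machines is part of the input. We build on the observation of Grage, Jansen and Ohnesorge that an approximation algorithm needs only logarithmically many machine counts.

## 1. Problems and results

There are $m$ identical machines and $n$ jobs. Job $j$ has a release date $r_j\ge0$, a weight $w_j>0$, and a nonempty list of *modes* $(k,p)$. A mode has *width* $k\in[m]=\{1,\dots,m\}$, *duration* $p>0$ and *work* $kp$. All numbers are rational and written in binary.

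A schedule gives each job a mode $(k_j,p_j)$, a start time $s_j\ge r_j$, and a set $M_j$ of $k_j$ machines. The job has exclusive use of $M_j$ during $[s_j,C_j)$, where $C_j=s_j+p_j$. In the *contiguous model* each $M_j$ must be an interval. In the *non-contiguous model* it is arbitrary.

A job is *rigid* if it has one mode. It is *monotone* if it has a mode $(k,t_j(k))$ for every $k\in[m]$, with $t_j(k)$ non-increasing and $k\,t_j(k)$ non-decreasing in $k$. Monotone jobs may also be given by an oracle for $t_j$. The input size is then $n+\log m$ plus the largest bit length of any release date, weight or duration.

### Previous results

**Makespan of monotone jobs.** Mounié, Rapine and Trystram [19] gave a $(3/2+\varepsilon)$-approximation. It was accelerated by Jansen and Land [11] and by Grage, Jansen and Ohnesorge [8]. Jansen and Land also gave an FPTAS for $m>8n/\varepsilon$. Together with the scheme of Jansen and Thöle [14], this yields a PTAS in the non-contiguous model, with an exponent that depends on $\varepsilon$.

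For the contiguous model, Jansen and Ohnesorge [12] state that the existence of a PTAS is unknown. The best known ratio is $5/4+\varepsilon$, obtained by combining the pseudo-polynomial algorithm of Jansen and Rau [13] with that FPTAS. The best ratio with a practical running time is $1.4353+\varepsilon$, due to Edler, Jansen and Ohnesorge [4], improving on $1.4593+\varepsilon$ [12].

**Weighted completion time.** When $m$ is part of the input, the best guarantees we know of are the following.

- For rigid jobs without release dates: $8.53$, and $8$ for unit weights (Schwiegelshohn et al. [20]).
- For moldable jobs with release dates: $12+\varepsilon$, and about $8.67$ with randomization (Chakrabarti et al. [2]).
- For monotone jobs with unit weights and no release dates: $2$ (Turek et al. [24]).

Approximation schemes were known for jobs of width one [1], for fixed $m$ [6], and for rigid unit-duration jobs without release dates [5].

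### New results

Below, $f$ denotes a computable function and poly denotes a polynomial in the input size that does not depend on $\varepsilon$. Each guarantee is relative to the optimum of the model in question.

**Theorem 1.** In both models, the makespan of monotone moldable jobs with release dates can be approximated within $1+\varepsilon$ deterministically in time $f(1/\varepsilon)\cdot\mathrm{poly}$.

**Theorem 2.** In both models, $\sum_jw_jC_j$ for arbitrary moldable jobs with release dates can be approximated within $1+\varepsilon$ deterministically in time $f(1/\varepsilon)\cdot\mathrm{poly}$. In particular, $P\,|\,\mathrm{size}_j,r_j\,|\sum w_jC_j$ has an EPTAS.

Theorem 1 answers the question in [12], and it improves the non-contiguous PTAS to an EPTAS. Unless P = NP, neither problem has an FPTAS: constant functions $t_j$ give the strongly NP-hard problems $P\|C_{\max}$ and $P\|\sum w_jC_j$. Monotonicity cannot be dropped from Theorem 1, since ratios below $3/2$ are NP-hard for rigid jobs [15]. Our function $f$ is a tower of several exponentials, so the algorithms are not practical.

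### Approach

Jansen and Land [11] introduced *compression*: a wide monotone job can give up a small fraction of its machines at a small cost in time. Grage, Jansen and Ohnesorge [8] deduced that a logarithmic set of widths suffices, and used this to improve running times. We use it to obtain structure.

1. We rearrange a schedule into a constant number of boxes. The rearrangement is exact for narrow jobs, which cannot be compressed.
2. Compression pays for the space that wide jobs waste at box boundaries. For Theorem 2 we instead postpone jobs of small total weight.
3. Each box has one width threshold, taken from a set of logarithmic size. So all thresholds can be enumerated.
4. A mixed-integer program with a constant number of integer variables determines the rest.

Time grids and the removal of medium jobs are standard, see [14]. So are filling containers by generalized assignment [7] and using mixed-integer programs in an EPTAS [10]. Section 6 also adapts the linear grouping of Kenyon and Rémila [17] and the decomposition of Sitters [22] and Sitters and Yang [23].

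## 2. Tools

Throughout, $q\ge30$ is an integer and $\delta=1/q$. *Constant* means bounded by a computable function of $q$. *Efficient* means running in time $f(q)\cdot\mathrm{poly}$. We write $W=\sum_jw_j$. Since $x^B/B!\le \exp(x)$ for $x\ge0$,
$$(1+\ln n)^B\le 3\,B!\,n. \tag{1}$$

**Fact A (next-fit decreasing height, NFDH [3]).** Consider jobs in fixed modes, without release dates, with widths at most $y$, durations at most $d$, and total work $A$. NFDH schedules them contiguously on $y$ machines within time $2A/y+d$. If all widths are at most $u<y$, it needs time at most $A/(y-u)+d$.

The second bound holds because every shelf except the last is filled to width more than $y-u$, with jobs at least as long as the next shelf.

**Fact B (Shmoys and Tardos [21]).** Let $x$ be a fractional assignment of jobs to bins, where sizes and costs may depend on the job and the bin. In polynomial time one can find an integral assignment of no larger cost, supported on pairs with $x_{j\beta}>0$, such that for every bin $\beta$:

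- it receives at most $\lceil\sum_jx_{j\beta}\rceil$ jobs;
- after removing at most one *exceptional* job, its total size is at most its load under $x$.

*Proof.* For each bin, pour its job fractions in order of non-increasing size into $\lceil\sum_jx_{j\beta}\rceil$ unit buckets. This gives a fractional matching of jobs to buckets. Take a cheapest integral matching that covers the jobs. The job matched to bucket $i+1$ is no larger than the average size in the full bucket $i$. The job matched to the first bucket is the exceptional one. ∎

**Fact C (Lenstra [18]; see also Kannan [16]).** A mixed-integer linear program with $d$ integer variables can be solved in time $f(d)$ times a fixed polynomial in its encoding length.

## 3. Layouts

Both algorithms optimize over the following objects. In this section all release dates are at most $1$.

A *frame* is a triple $(H,L,\tau)$ of positive numbers, with $L$ an integer and $(L+1)H\le1+9\delta$. *Layer* $\ell\in[L]$ is the time interval $[\ell H,(\ell+1)H)$. Put $\hat H=(1-2\delta)H$.

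A *box* has an interval $I$ of layers, a *threshold* $u\in[m]$, an integer *capacity* $z\ge0$, and one of four kinds.

| kind | allowed modes $(k,p)$ | size of a mode | width of the box |
|---|---|---|---|
| slot | $k\le u,\ p\le \lvert I\rvert H$ | $1$ | $uz$ |
| pool | $k\le u,\ p\le \lvert I\rvert H$ | $k$ | $z+u$ |
| stack | $k\le u,\ p\le\delta H$ | $p/\hat H$ | $uz$ |
| shelf | $k\le u,\ p\le\delta H$ | $kp/\hat H$ | $z+u$ |

Job $j$ is *admissible* for the box if it has an allowed mode and $r_j\le H\min I$. Its *size* there is the smallest size of one of its allowed modes. Its *charge* there is $w_jH(\max I+1)$.

There is one further bin, the *tail*, of capacity $1$. It allows the modes with $p\le\tau$, at size $kp/(\tau m)$. Its charge for job $j$ is $w_j(1+9\delta+4\tau)$.

A family of boxes *fits* if each box can be given as many machines as its width, so that boxes sharing a layer get disjoint sets. In the contiguous model these sets must be intervals.

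A *layout* is a fitting family of boxes together with a fractional assignment of all jobs to the boxes and the tail, respecting admissibility and capacities. Its charge is the total charge of that assignment.

**Lemma 3.** Let a frame, an integer $B$ and a set $G\subseteq[m]$ be given. In time $f(B)(4L^2|G|+1)^B\cdot\mathrm{poly}$ one can decide whether there is a layout with at most $B$ boxes and all thresholds in $G$. If there is, one obtains a schedule of makespan at most $1+9\delta+4\tau$ for which $\sum w_jC_j$ is at most the minimum charge of such a layout.

*Proof.* Enumerate all ordered lists of at most $B$ triples $(\text{kind},I_\beta,u_\beta)$ with $u_\beta\in G$. A list determines admissibility, sizes and charges. The width $y_\beta$ of box $\beta$ is an affine function of its capacity $z_\beta$.

For each list, minimize the total charge over integer variables $z_\beta\ge0$ and continuous assignment variables. The assignment and capacity constraints are linear. Fitting is expressed as follows.

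- *Non-contiguous model.* Require $\sum_{\beta:\,\ell\in I_\beta}y_\beta\le m$ for every layer $\ell$. Machines can then be handed out greedily in order of first layers.
- *Contiguous model.* Introduce integer offsets $o_\beta\ge0$ with $o_\beta+y_\beta\le m$. Require $o_\beta+y_\beta\le o_{\beta'}$ whenever $\beta$ precedes $\beta'$ in the list and they share a layer. Every layout satisfies these constraints once boxes of width zero are deleted and the others are listed by leftmost machine.

There are at most $2B$ integer variables, so Fact C applies. Round the best solution by Fact B, and run every job in a mode that attains its size. Sizes are positive, so boxes of capacity zero receive nothing. The other bins are scheduled as follows.

- A slot box receives at most $z$ jobs of width at most $u$. Run them side by side.
- A pool box receives total width at most $z+u$. Run its jobs side by side.
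- In a stack box, run the exceptional job first. The others have total duration at most $z\hat H$. List-schedule them on $z$ groups of $u$ machines. The total time is at most $\delta H+\hat H+\delta H=H$.
- In a shelf box, run the exceptional job first. The others have total work at most $z\hat H$. By the second bound of Fact A, the total time is again at most $H$.
- Start the tail at time $1+9\delta$ with its exceptional job. The others have total work at most $\tau m$, so NFDH finishes them within a further $3\tau$.

Release dates are respected, and every job costs at most its charge. ∎

We will repeatedly use one observation. Suppose some jobs are admissible for each of several boxes, and job $j$ has size at most $b_j$ in each. If $\sum b_j$ is at most the total capacity, then splitting every job in proportion to the capacities gives a feasible assignment.

## 4. From a schedule to few rectangles

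Fix a schedule of makespan at most $1$, with data $k_j,p_j,s_j,C_j,M_j$. Write $a_j=k_jp_j$, so that $\sum_j a_j\le m$.

### 4.1 Periods and gaps

Let $N\ge1$ and $1/h\ge q^2$ be integers, to be chosen later. Define
$$\bar h=(1+8\delta)h,\qquad H=\bar h/N,\qquad L=(1/h+1)N-1,\qquad \Lambda=(1+\delta)h. \tag{2}$$
Then $(L+1)H=(1+h)(1+8\delta)\le1+9\delta$, as a frame requires.

*Period* $e\in[1/h]$ is the interval $[(e-1)h,eh)$ of the given schedule. Its *image* consists of the $N$ layers $eN,\dots,(e+1)N-1$, which cover the time $[e\bar h,(e+1)\bar h)$.

A *rectangle* is a nonempty set $E\times M$, where $E$ is an interval of periods and $M\subseteq[m]$. In the contiguous model $M$ must be an interval. Its *width* is $|M|$. A *packing* is a family of disjoint rectangles. If each rectangle of a packing is replaced by a box of no larger width on the image of its periods, the resulting boxes fit.

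Call job $j$ *long* if $p_j\ge qh$, and *short* if $p_j\le\delta h/N$.

For a long job, let $E_j$ be the set of periods contained in $[s_j,C_j)$. Then
$$|E_j|\,h\ge p_j-2h\ge(1-2\delta)p_j. \tag{3}$$
The rectangles $E_j\times M_j$ of the long jobs form a packing.

In each period $e$, consider the machines these rectangles leave uncovered. In the contiguous model, split them into maximal intervals. In the non-contiguous model, keep them as one set. Each resulting rectangle $\{e\}\times M$ is a *gap*. Long rectangles and gaps together form a packing.

For a short job that starts in period $e$, put $E_j=\{e\}$. Every long job whose rectangle meets period $e$ is running at time $s_j$. Hence $M_j$ lies in a single gap of period $e$, and we say that $j$ *belongs* to that gap. All jobs of a gap run on its machines within a common time interval of length $\Lambda$.

**Lemma 4.** Let $j$ be long or short. Any box whose layers lie in the image of $E_j$ starts after $r_j$ and charges $j$ at most $w_j(C_j+9\delta)$.

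*Proof.* We have $s_j<h\min E_j$ and $h(\max E_j-1)\le C_j$. The box starts no earlier than $\bar h\min E_j>r_j$. It ends by $\bar h(\max E_j+1)\le(1+8\delta)(C_j+2h)\le C_j+9\delta$. ∎

Every assignment to a box that we construct below is of this form. So release dates need no further attention.

### 4.2 Rearranging the machines

Put
$$c=(q+2)/h^2,\qquad P=2^c,\qquad Q=q!,\qquad \lambda=3cPQ^P.$$

**Lemma 5.** Let $K\ge1$. Suppose that at most $cK$ rectangles of a packing are *marked*. Suppose the others are divided into at most $c$ *classes*, and that the members of a class have the same interval of periods. Then there is a packing consisting of the marked rectangles and, for each class, at most $\lambda K$ rectangles called *blocks*, such that:

- (a) the blocks of a class have the periods of that class and the same total width as the class;
- (b) if all members of a class have the same width $k\le q$, then the widths of its blocks are multiples of $k$.

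It will be important that the bound is linear in $K$.

*Proof.* In the non-contiguous model, the union of a class is a single rectangle, and we are done.

In the contiguous model, cut $[m]$ at both sides of every marked rectangle. This gives at most $2cK+1\le3cK$ *strips*. The *pattern* of a machine is the set of classes that have a member on it. There are at most $P$ patterns. Read the patterns from left to right as a word.

We will permute the letters within each strip. The blocks of a class $\sigma$ are then defined by the maximal runs of positions whose pattern contains $\sigma$. A marked rectangle covers either all machines of a strip or none. So every such permutation gives a packing that satisfies (a).

To obtain (b), append an empty pattern to the word as a sentinel. Let $n_\sigma(x)$ be the number of positions before $x$ whose pattern contains $\sigma$. For each class $\sigma$ with a common width $k\le q$, we maintain the invariant
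$$k\mid n_\sigma(x)\quad\text{whenever the pattern at }x\text{ does not contain }\sigma. \tag{$*$}$$
It holds initially, because each member of $\sigma$ lies entirely on one side of such a position. It implies (b), because each maximal run is delimited by such positions or by the start of the word.

Two operations preserve $(*)$:

1. deleting a stretch of consecutive letters in which every pattern occurs a multiple of $Q$ times;
2. inserting a multiple of $Q$ copies of a letter immediately after that letter.

Indeed, both change the counts at the surviving old positions by multiples of $Q$, and $k\mid Q$. An inserted copy that does not contain $\sigma$ has the same count $n_\sigma$ as its original.

Now treat each strip in turn. Call the first occurrence of each pattern in the strip an *anchor*. Suppose the strip contains $Q^P$ consecutive non-anchors. Two of the $Q^P+1$ prefixes of this stretch have the same pattern counts modulo $Q$. Delete the letters between them by operation 1, and repeat as long as possible. At the end, each of the at most $P$ anchors is followed by fewer than $Q^P$ non-anchors. So the strip has at most $PQ^P$ letters.

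For each pattern, the number of copies deleted from the strip is a multiple of $Q$. Reinsert them immediately after their anchor by operation 2. The strip is now a permutation of the original strip, and it consists of at most $PQ^P$ runs of equal letters.

Over all strips there are at most $3cKPQ^P=\lambda K$ such runs. Hence each class has at most $\lambda K$ blocks. ∎

## 5. Makespan: proof of Theorem 1

In this section jobs are monotone and all weights are $1$. For $0<\alpha\le1$ and $k,k'\in[m]$,
$$k'\ge\alpha k\quad\Longrightarrow\quad t_j(k')\le t_j(k)/\alpha. \tag{4}$$
This follows from monotonicity of time if $k'\ge k$, and from monotonicity of work otherwise.

**Lemma 6.** We may assume $m\le2qn$, at the loss of a factor $1/(1-\delta)$ in every completion time.

*Proof.* Suppose $m>2qn$. Let $d=\lfloor m/(qn)\rfloor$, and form $m'=\lfloor m/d\rfloor\le2qn$ groups of $d$ consecutive machines. The functions $t'_j(k)=t_j(dk)$ define a monotone instance on $m'$ machines. Each of its schedules is a schedule of the original instance.

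Conversely, take a schedule of the original instance. Put $\alpha=(1-\delta)/d$, give job $j$ exactly $k'_j=\lceil\alpha k_j\rceil$ groups, and start it at $s_j/(1-\delta)$. By (4) it finishes by $C_j/(1-\delta)$. Since $n\le\delta m/d$, at most $\alpha m+n\le m/d$ groups are needed at any time. This settles the non-contiguous model.

In the contiguous model, let $o_j$ be the number of machines to the left of $M_j$. Let $\pi_j=|\{i:o_i<o_j\}|$, and use the offset $o'_j=\lfloor\alpha o_j\rfloor+\pi_j$. Then
$$o'_j+k'_j\le\lfloor\alpha(o_j+k_j)\rfloor+\pi_j+1.$$
The right side is at most $o'_i$ whenever $o_j+k_j\le o_i$. It is also an integer not exceeding $\alpha m+n$, so it is at most $m'$. ∎

Following [8], define the set of compressed widths
$$G=[m]\cap\big([q]\cup\{\lfloor(1+\delta)^i\rfloor:i\ge0\}\big).$$
It has size $O(q(1+\log m))$.

For $q<v\le m$, let $\varphi(v)=\lfloor x\rfloor$, where $x$ is the largest power of $1+\delta$ not exceeding $(1-\delta)v$. Then $\varphi$ is non-decreasing and takes values in $G$. Since $x\ge(1-2\delta)v$ and $1\le\delta v$,
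$$(1-3\delta)v\le\varphi(v)\le(1-\delta)v. \tag{5}$$

**Proposition 7.** There is a constant $B$ with the following property. Suppose a monotone instance has a schedule of makespan at most $1$. Then for some $h\in\{q^{-2i}:i\in[2q]\}$, the frame (2) with $N=1$ and $\tau=\delta$ has a layout with at most $B$ boxes and all thresholds in $G$.

*Proof.*

**Step 1: choose the scale.** The $2q$ intervals $(\delta h,qh)$ are pairwise disjoint. Call $j$ *medium* for $h$ if $p_j$ or $a_j$ lies in this interval. A job is medium for at most two values of $h$. So for some $h$ the medium jobs have total work at most $\delta m$. Fix this $h$.

Since $p_j\le a_j$, every medium job has $p_j<qh\le\delta$. Thus all medium jobs can be assigned to the tail. Every other job is long or short. A remaining short job is either *heavy* ($a_j\ge qh$) or *tiny* ($a_j\le\delta h$).

**Step 2: reshape the short jobs.** The jobs of a gap of width $y$ have total work at most $y\Lambda$. Replace the gap by the following rectangles, placed side by side:

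- one of width $v_j=\lfloor a_j/\Lambda\rfloor$ for each of its heavy jobs;
- $\lceil A/\Lambda\rceil$ *cells* of width one, where $A$ is the total work of its tiny jobs.

Their total width is an integer less than $y+1$, so they fit into the gap.

For a heavy job we have $v_j\le k_j$ and $v_j\ge(1-\delta)a_j/h-1\ge(1-2\delta)a_j/h$. Monotonicity of work gives $t_j(v_j)\le a_j/v_j\le h/(1-2\delta)$. For a long job put $v_j=k_j$ and use (3). Now every long or heavy job has its own rectangle of width $v_j$, and
$$t_j(v_j)\le\frac{|E_j|h}{1-2\delta}\le|E_j|H. \tag{6}$$
If $v_j>q$, then (4) and (5) also give
$$t_j(\varphi(v_j))\le\frac{|E_j|h}{(1-2\delta)(1-3\delta)}\le|E_j|H. \tag{7}$$

**Step 3: form classes and mark.** Form the following classes:

- for each period, its cells;
- for each interval $E$ and each $k\le q$, the job rectangles with periods $E$ and width $k$ (a *narrow* class);
- for each $E$, the job rectangles with periods $E$ and width greater than $q$ (a *wide* class).

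There are at most $c$ classes. For a nonempty wide class $\sigma$, list its widths as $v_{\sigma,1}\ge v_{\sigma,2}\ge\cdots$, padded with zeros. Let $V_\sigma$ be their sum.

Put $\eta=\delta/(\lambda+1)$ and $K_0=3^{c/\eta}$. We claim that some $K\in[K_0]$ satisfies
$$K\,v_{\sigma,K}\le\eta V_\sigma\quad\text{for every nonempty wide class }\sigma. \tag{8}$$
Otherwise $\sum_\sigma v_{\sigma,K}/V_\sigma>\eta/K$ for every $K\le K_0$. Summing over $K$ gives $c>\eta\ln K_0>c$, a contradiction.

Mark the $K$ widest members of each wide class, or all its members if it has fewer. Apply Lemma 5 to the classes of unmarked rectangles.

**Step 4: narrow and tiny jobs.** A block of width $y$ of a narrow class of width $k$ becomes a slot box with threshold $k$ and capacity $y/k$. This capacity is an integer by Lemma 5(b). The total capacity equals the number of jobs in the class, and these jobs are admissible by (6).

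A block of width $y$ of a cell class becomes a stack box with threshold $1$ and capacity $y$. A tiny job has $t_j(1)\le a_j\le\delta H$. Since $\hat H\ge\Lambda$, its size is at most $a_j/\Lambda$. So the stack boxes of each period can hold the tiny jobs of that period.

**Step 5: wide jobs.** Consider a wide class $\sigma$. Split the rectangle of each marked job $j$ into two parts. One is a slot box with threshold $\varphi(v_j)$ and capacity $1$, which holds $j$ by (7). The other is a *leftover* of width $v_j-\varphi(v_j)$.

Suppose $\sigma$ has unmarked jobs, and put $u=\varphi(v_{\sigma,K})\le v_{\sigma,K}$. There are at most $(\lambda+1)K$ blocks and leftovers of $\sigma$. Turn each one of width $y\ge u$ into a pool box with threshold $u$ and capacity $y-u$. By (8) and (5), the total capacity is at least
$$V_\sigma-\sum_{j\text{ marked}}\varphi(v_j)-(\lambda+1)Ku\;\ge\;(1-\delta)V_\sigma-\sum_{j\text{ marked}}\varphi(v_j)\;\ge\sum_{j\text{ unmarked}}\varphi(v_j),$$
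where the sums run over $\sigma$. Each unmarked job has $\varphi(v_j)\le u$. By (7) it is admissible for these boxes with size at most $\varphi(v_j)$. So all unmarked jobs can be assigned.

We have used at most $c(\lambda+2)K_0$ boxes, all with thresholds in $G$. Let $B$ be the maximum of this bound over the $2q$ values of $h$. ∎

**Proof of Theorem 1.** Apply Lemma 6 and tabulate all modes. Let $\mathrm{OPT}'$ be the optimum of the resulting instance, and let $T_0=\max_j(r_j+t_j(m))$. Then $T_0\le\mathrm{OPT}'\le(n+1)T_0$.

Try every $T=(1+\delta)^iT_0$ with $i\ge0$ and $T\le(1+\delta)(n+1)T_0$. For each, divide all times by $T$ and run Lemma 3 for each of the $2q$ frames of Proposition 7. Return the best schedule found.

One of the values $T$ lies in $[\mathrm{OPT}',(1+\delta)\mathrm{OPT}']$. For this value we obtain makespan at most $(1+13\delta)T$. The approximation ratio is therefore at most
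$$\frac{(1+\delta)(1+13\delta)}{1-\delta}\le1+16\delta.$$
The numbers $B$ and $L$ are constant, and $|G|=O(q\log(qn))$. By (1) the algorithm is efficient. Take $q=\max\{30,\lceil16/\varepsilon\rceil\}$. ∎

## 6. Weighted completion time: proof of Theorem 2

Jobs now have arbitrary explicit mode lists. Monotone jobs given by an oracle reduce to this case by Lemma 6. Put
$$R=(q^2+1)^q,\qquad N=q(R+2),\qquad\tau=1.$$

If a schedule of makespan at most $1$ exists, then the tail can hold all jobs at once, and it charges job $j$ at most $6w_j$. So we may move any set of jobs of small total weight to the tail. This takes the place of compression.

### 6.1 Short jobs

Short jobs can no longer be reshaped, so we group them by width.

**Lemma 8.** Consider a rectangle with one period and width $y$, and a set of short jobs that start in this period. Suppose these jobs can be run in their modes $(k_j,p_j)$ within a time interval of length $\Lambda$, using at most $y$ machines at any time. Then they can be assigned fractionally to at most $qN$ boxes that fit into the image of the rectangle.

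*Proof.* Every box below occupies one layer. Short jobs satisfy $p_j\le\delta H$, as stack and shelf boxes require.

Call a job *broad* if $k_j>\delta y$, and *slim* otherwise. Fewer than $q$ broad jobs run at any time, so their total duration is at most $q\Lambda$.

Concatenate the execution intervals of the broad jobs in order of non-increasing width. Cut the result into at most $q^2$ consecutive *groups* of length $\delta\Lambda$, the last possibly shorter. A job that is cut belongs fractionally to several groups. Let $u_g$ be the largest width in group $g$. Every job in a group $g$ other than the last has width at least $u_{g+1}$.

At any time, each running broad job is at a point of its execution that belongs to one group. The multiset of these groups is the *configuration* at that time. There are at most $R$ configurations. Let $\Lambda_\kappa$ be the total time during which the configuration is $\kappa$, so that $\sum_\kappa\Lambda_\kappa=\Lambda$.

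Reserve $\lceil\Lambda_\kappa/\hat H\rceil$ layers for each configuration $\kappa$ that occurs. In each of these layers, and for each occurrence in $\kappa$ of a group $g$ other than the last, place a stack box with threshold $u_{g+1}$ and capacity $1$. Put these boxes side by side, and let $\rho_\kappa$ be the width that remains. Then $\rho_\kappa$ is at least the total width of the slim jobs running at any time with configuration $\kappa$. In particular $\rho_\kappa\ge0$, and the slim jobs have total work at most $\sum_\kappa\Lambda_\kappa\rho_\kappa$.

*Broad jobs.* A group $g$ other than the last has length $\delta\Lambda$, so it creates at least $\delta\Lambda/\hat H$ stack boxes. These can hold group $g+1$. For group $1$, reserve $\lceil\delta\Lambda/\hat H\rceil$ more layers, each with one stack box of threshold $u_1$ and capacity $1$.

*Slim jobs.* If there are any, let $u\le\delta y$ be their largest width. In each layer of a configuration with $\rho_\kappa\ge u$, add a shelf box with threshold $u$ and capacity $\rho_\kappa-u$. Reserve $\lceil2\delta\Lambda/\hat H\rceil$ more layers, each with one shelf box of threshold $u$ and capacity $y-u\ge y/2$. The total shelf capacity, multiplied by $\hat H$, is at least
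$$\sum_\kappa\Lambda_\kappa(\rho_\kappa-u)+\delta\Lambda y\ \ge\ \sum_\kappa\Lambda_\kappa\rho_\kappa.$$
So the shelf boxes can hold the slim jobs.

The number of reserved layers is at most
$$\frac{(1+3\delta)\Lambda}{\hat H}+R+2=\frac{(1+3\delta)(1+\delta)}{(1-2\delta)(1+8\delta)}\,N+\delta N\le N,$$
because the last fraction is at most $1-\delta$ when $\delta\le1/25$. Each layer contains at most $q$ boxes. ∎

### 6.2 Few boxes and few thresholds

**Proposition 9.** There is a constant $B$ with the following property. Suppose there is a schedule of makespan at most $1$, with completion times $C_j$. Then for some $h\in\{(q^2N)^{-i}:i\in[q]\}$, the frame (2) has a layout with at most $B$ boxes and charge at most $\sum w_jC_j+21\delta W$.

*Proof.* The $q$ intervals $(\delta h/N,qh)$ are pairwise disjoint. Choose $h$ so that the jobs with $p_j$ in its interval have total weight at most $\delta W$. Assign them to the tail. All other jobs are long or short.

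Take the packing of long rectangles and gaps from Section 4.1. Form one class for the long rectangles with each interval of periods, and one class for the gaps of each period. There are at most $c$ classes. The weight of a long rectangle is that of its job. The weight of a gap is the total weight of its jobs.

Rank each class by non-increasing width. As $K$ ranges over $1,\lambda+1,\dots,(\lambda+1)^{q-1}$, the rank intervals $(K,(\lambda+1)K]$ are disjoint. So for some such $K$, the rectangles with these ranks have total weight at most $\delta W$ over all classes. Call them *dropped*, and assign their jobs to the tail.

Mark the rectangles of rank at most $K$. Call those of rank greater than $(\lambda+1)K$ *ordinary*. Apply Lemma 5, keeping the dropped rectangles in their classes as empty space.

Consider a class that has ordinary members, and let $u$ be their largest width. Its $\lambda K$ dropped members each have width at least $u$, and it has at most $\lambda K$ blocks. Hence the widths $y_\beta$ of its blocks satisfy
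$$\sum_\beta\max\{y_\beta-u,0\}\ \ge\ \sum_\beta y_\beta-\lambda Ku\ \ge\ \text{total width of its ordinary members}. \tag{9}$$

*Long jobs.* By (3), $p_j\le|E_j|\bar h$, which is the length of the image of $E_j$. A marked job gets a slot box with threshold $k_j$ and capacity $1$. Each block with $y_\beta\ge u$ becomes a pool box with threshold $u$ and capacity $y_\beta-u$. By (9), these pool boxes can hold the ordinary jobs of the class.

*Gaps.* Put the ordinary gaps of a class side by side into its blocks, moving on to the next block whenever the next gap does not fit. If a gap were left over, every block would be filled to width at least $\max\{y_\beta-u,0\}$, contradicting (9). So all ordinary gaps are placed. Let each gap take its jobs along. Every such block and every marked gap now satisfies the hypothesis of Lemma 8, and we apply that lemma to each of them.

The number of boxes is at most $qN\cdot c(\lambda+1)K\le qNc(\lambda+1)^q$. Let $B$ be the maximum of this bound over the $q$ values of $h$. The tail holds weight at most $2\delta W$. By Lemma 4, the total charge is at most $\sum w_jC_j+9\delta W+6\cdot2\delta W$. ∎

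Widths cannot be rounded geometrically without monotonicity. Weighted quantiles provide a substitute for the compressed widths.

**Lemma 10.** Suppose each job has at most $\nu$ modes. From the instance alone, one can efficiently compute a set $G\subseteq[m]$ of size at most $1+qB\nu$ such that Proposition 9 holds with all thresholds in $G$, and with $27$ in place of $21$.

*Proof.* For each mode of each job $j$, put mass $w_j$ on the width of the mode. The total mass is at most $\nu W$. Scan these widths in increasing order, accumulating mass. Whenever the accumulated mass exceeds $\delta W/B$, add the current width to $G$ and reset the accumulated mass to zero. Finally add $1$ to $G$. Then $|G|\le1+qB\nu$, and every interval of widths disjoint from $G$ has mass at most $\delta W/B$.

In the layout of Proposition 9, lower each threshold $u$ to the largest $u'\in G$ with $u'\le u$. No box becomes wider. Move to the tail every job that has a mode with width in one of the at most $B$ intervals $(u',u]$. These jobs have total weight at most $\delta W$, so the charge rises by at most $6\delta W$. The allowed modes of all other jobs are unchanged. ∎

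**Proposition 11.** There is an efficient algorithm that takes an instance and a number $T$, and has the following guarantee. If some schedule has makespan at most $T$ and completion times $C_j$, the algorithm returns a schedule of makespan at most $7T$ and cost at most $\sum w_jC_j+31\delta TW$.

*Proof.* Scale time so that $T=1$. Let $d_i=(\delta/n)(1+\delta)^i$ for $0\le i\le\lceil\log_{1+\delta}(qn)\rceil$. For each job and each $i$, keep one narrowest mode of duration at most $d_i$, if there is one. Delete all other modes. Each job keeps at most $\nu=O(q\log(qn))$ modes.

Consider the given schedule. Using the smallest $d_i\ge p_j$, we see that job $j$ keeps a mode of width at most $k_j$ and duration at most $(1+\delta)p_j+\delta/n$. Let $\pi_j=|\{l:s_l<s_j\}|$. Run $j$ in that mode on the first machines of $M_j$, starting at $(1+\delta)s_j+\delta\pi_j/n$. It finishes by
$$(1+\delta)C_j+\delta(\pi_j+1)/n\ \le\ C_j+2\delta.$$
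The left side is at most the new start time of every job $l$ with $C_j\le s_l$. So this is a feasible schedule of the reduced instance, with makespan at most $1+2\delta$.

Divide all times by $1+2\delta$. Compute $G$ by Lemma 10, run Lemma 3 for each of the $q$ frames, and return the cheapest schedule found. This is efficient by (1).

After undoing the division, the makespan is at most $6(1+2\delta)\le7$. The cost is at most
$$\sum w_jC_j+2\delta W+27\delta(1+2\delta)W\le\sum w_jC_j+31\delta W.$$
This proves the proposition. ∎

### 6.3 From additive to multiplicative error

Let $C^*_j$ be the completion times of an optimal schedule, and let $\mathrm{OPT}=\sum w_jC^*_j$. We first need a constant-factor approximation. It comes from the doubling method of [9, 2].

**Lemma 12.** A contiguous schedule $\mathcal A$ of cost at most $20\,\mathrm{OPT}$ can be computed in polynomial time.

*Proof.* Let $D_0$ be the smallest duration of any mode, and let $D_i=2^iD_0$. In round $i\ge0$, a job is a *candidate* if $r_j\le D_i$ and it has a mode of duration at most $D_i$. Give each candidate such a mode of least work. This work is at most $mD_i$.

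Select candidates in non-increasing order of weight per unit of work, until the selected work reaches $mD_i$ or no candidate is left. The selected work is at most $2mD_i$. The selected weight is at least that of any set of candidates with total work at most $mD_i$. In particular, it is at least the weight that the optimal schedule completes by time $D_i$.

By Fact A, the selected jobs not scheduled in earlier rounds can be run in $[5D_i,10D_i)$. These intervals are disjoint. All jobs are selected once $D_i$ exceeds the largest release date plus the sum of the jobs' shortest durations. So there are polynomially many rounds.

For $t\ge D_0$, choose $i$ with $t\le D_i<2t$. By time $20t$, schedule $\mathcal A$ has completed at least as much weight as the optimum has by time $t$. For $t<D_0$ the optimum has completed nothing. The cost of a schedule is the integral over time of its unfinished weight, so the bound follows. ∎

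**Proof of Theorem 2.** Put
$$b=\lceil2/\varepsilon\rceil,\qquad\mu=40b(8b+9),\qquad q=31(b+1)2^\mu.$$
Compute $\mathcal A$, and let $C^{\mathcal A}_j$ be its completion times.

For an offset $\xi\in\{0,\dots,\mu-1\}$, let $\theta_i=2^{\xi+\mu i}$ for $i\in\mathbb Z$. Define
$$J_i=\{j:\theta_{i-1}<C_j^{\mathcal A}\le\theta_i\},$$
and write $\theta(j)=\theta_{i-1}$ for $j\in J_i$.

As $\xi$ varies, the values $\theta(j)$ are distinct powers of two below $C^{\mathcal A}_j$. They therefore sum to less than $2C^{\mathcal A}_j$. Choose the offset that minimizes $\sum_j w_j\theta(j)$. By Lemma 12,
$$\sum_jw_j\theta(j)\le 40\,\mathrm{OPT}/\mu. \tag{10}$$

Put $T_i=(b+1)\theta_i$, and consider the following schedule of $J_i$ alone. Jobs with $C^*_j\le b\theta_i$ run as in the optimal schedule. The other jobs run as in $\mathcal A$, delayed by $b\theta_i$. This schedule is feasible and has makespan at most $T_i$. Every job $j$ finishes by $(1+1/b)C^*_j$.

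Apply Proposition 11 to each of the at most $n$ nonempty sets $J_i$, with $T=T_i$. Since $31\delta T_i=\theta_{i-1}$, we obtain a schedule of $J_i$ with makespan at most $7T_i$ and cost at most
$$\sum_{j\in J_i}w_j\big((1+1/b)C^*_j+\theta(j)\big).$$

Delay this schedule by $8T_{i-1}=8(b+1)\theta_{i-1}$. Since $8T_{i-1}\le T_i$, it now lies within $[8T_{i-1},8T_i)$. These intervals are disjoint, so the delayed schedules together form a feasible schedule of all jobs. By (10), its cost is at most
$$(1+1/b)\,\mathrm{OPT}+(8b+9)\sum_jw_j\theta(j)\ \le\ (1+2/b)\,\mathrm{OPT}\ \le\ (1+\varepsilon)\,\mathrm{OPT}.$$
The parameters $\mu$ and $q$ depend only on $\varepsilon$, so the running time is $f(1/\varepsilon)\cdot\mathrm{poly}$. ∎
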